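# Sharp sampling conditions for the asymptotic equivalence of pure jump Lévy processes and Gaussian white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pure jump Lévy process with an unknown Lévy density of Hölder smoothness $s$ is observed at $n$ times with spacing $\Delta_n\to0$, up to time $T_n=n\Delta_n\to\infty$. For compound Poisson processes and every $s>1/2$, we find the exact order of the Le Cam distance to Gaussian white noise. Equivalence holds if and only if $n\Delta_n^{4s+3}\to0$; the known sufficient condition was $n\Delta_n^2\to0$. We also give necessary and sufficient conditions for Lévy measures of gamma type and for a range of measures of stable type, and upper bounds for general Lévy measures.

## 1. Introduction

The jumps of a Lévy process are governed by its Lévy measure $\nu$. We write $\nu=f\nu_0$, where $\nu_0(dx)=g(x)dx$ is known and $f$ is unknown. A continuous record of the path shows every jump, whereas a discrete record shows only sums of jumps. We ask how fast one must sample for this loss to be statistically negligible.

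The loss is measured by Le Cam's deficiency. For experiments $\mathcal E=(P_f)$ and $\mathcal E'=(P'_f)$ with the same parameter set,
$$\delta(\mathcal E,\mathcal E')=\inf_{\mathsf K}\sup_f\|\mathsf KP_f-P_f'\|_{TV},\qquad \Delta(\mathcal E,\mathcal E')=\max\{\delta(\mathcal E,\mathcal E'),\delta(\mathcal E',\mathcal E)\},$$
where $\mathsf K$ runs over Markov kernels. Two sequences of experiments are asymptotically equivalent when their distance $\Delta$ tends to zero.

Nussbaum [10] proved the equivalence of density estimation and white noise, and Brown, Carter, Low and Zhang [2] gave explicit kernels for Poisson processes. Ray and Schmidt-Hieber [11] bounded the distance between the Poisson and Gaussian experiments from below for every $s$. They matched this bound for $s\le1$ and left $s>1$ open.

The closest work is that of Mariucci [9]. It compares the continuous and the discrete observation of a Lévy process with
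$$dy_t=\sqrt{f(t)}\,dt+\frac{dW_t}{2\sqrt{T_n\,g(t)}}.\tag{1}$$
Its discrete result needs $n\Delta_n^2\to0$, and more if $\nu_0$ is infinite. For a compound Poisson process, this condition says that with high probability no sampling interval contains two jumps. Estimation is known to be possible at optimal rates under slower sampling [4, 5], but this does not imply equivalence of the nonparametric experiments.

Our aim is to find the true condition. For compound Poisson processes we show that the distance between the discrete experiment and (1) has exact order
$$T_n^{-\frac{2s-1}{4s+2}}+\min\Big\{1,\ \Delta_nT_n^{\frac1{4s+2}}\Big\}.$$
For $s=2$ and $\Delta_n=n^{-b}$, equivalence therefore holds exactly when $b>1/11$, compared with $b>1/2$ in [9]. We find the corresponding thresholds for many measures $\nu_0(dx)=x^{-1-\alpha}dx$, including some of infinite variation. We also settle the case $s>1$ of [11] for intensities bounded away from zero.

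Several tools are borrowed. Localization by sample splitting comes from [10], its use on small cells from [10, 11], and the quantile transforms from [2]. Completing a sample with points simulated from an estimate goes back to Le Cam [7]; see also [1, 8]. Lower bounds that count correctly guessed coordinates appear in [1, 3, 11]. The main new steps are a linearization of the law of an increment, which controls both a preliminary estimator and a thinning kernel, and a comparison of discrete sampling with the random erasure of jumps.

Section 2 contains the assumptions and results, and Section 3 gives examples. Sections 4 and 5 contain the proofs. The Appendix states the results we quote.

## 2. Assumptions and main results

### 2.1. The parameter space

Let $\nu_0$ be a Lévy measure on an interval $I$, with Lebesgue density $g>0$. For $s>0$, let $k$ be the largest integer strictly below $s$ and let $\beta=\min(s,1)$. With $[\cdot]_\gamma$ the Hölder seminorm, put
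$$\|f\|_{C^s}=\sum_{j\le k}\|f^{(j)}\|_\infty+[f^{(k)}]_{s-k}.$$
We use the following conditions on the parameter space $\mathcal F$.

- **(H1)** $0<\kappa\le f\le M$ for all $f\in\mathcal F$.
- **(H2)** $\sup_{f\in\mathcal F}\int(\sqrt f-1)^2d\nu_0<\infty$.
- **(S$_s$)** $\|f\|_{C^s}\le K$ for all $f\in\mathcal F$.

If $\nu_0$ is infinite, these conditions force $f(0)=1$. The sharp results concern the following setting.

- **(P$_{\alpha,s}$)** $I=(0,1]$ and $g(x)=x^{-1-\alpha}$, where $\alpha\in\{-1\}\cup[0,2)$, $s>1/2$ and $2\beta>\alpha$. The class $\mathcal F$ satisfies (H1), (H2) and (S$_s$). For some $K_0>0$ it contains every $f$ with $\|f-1\|_{C^s}\le K_0$, subject to $f(0)=1$ when $\alpha\ge0$.

Thus $\alpha=-1$ gives compound Poisson processes, $\alpha=0$ the gamma type, and $\alpha>0$ the stable type.

### 2.2. Definition of the experiments

Let $N$ be a Poisson measure with intensity $dt\,\nu(dy)$. As in [9], we compensate with the known measure $\nu_0$:
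$$X_t=\lim_{\varepsilon\downarrow0}\Big(\int_0^t\!\!\int_{|y|>\varepsilon}y\,N(dr,dy)-t\int_{\varepsilon<|y|\le1}y\,\nu_0(dy)\Big).$$
In the finite variation case the compensator is a known drift and may be removed. Throughout, $\Delta_n\to0$ and $T_n=n\Delta_n\to\infty$. We consider three experiments indexed by $\mathcal F$:

- $\mathcal P_n$ observes $(X_t)_{t\le T_n}$;
- $\mathcal Q_n$ observes $(X_{i\Delta_n})_{i\le n}$;
- $\mathcal W_n$ observes (1) on $I$, that is, the Gaussian shift on $L^2(\nu_0)$ with unit noise and drift $2\sqrt{T_nf}$.

Clearly $\delta(\mathcal P_n,\mathcal Q_n)=0$. Write $\mathrm{PP}(\mu)$ for a Poisson process with intensity $\mu$. The jump sizes are sufficient in $\mathcal P_n$, so $\mathcal P_n$ is equivalent to observing $\mathrm{PP}(T_n\nu)$.

### 2.3. Main results

The first two theorems hold for general $\nu_0$.

**Theorem 2.1.** *Assume (H1), (H2) and (S$_s$) with $s>1/2$. Let $\mathcal J$ be a finite family of disjoint intervals $J\subset I$, of length $|J|\le1$, such that*
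$$\sup_Jg\le A\inf_Jg,\qquad T_n\nu_0(J)|J|^{2s}\le A.$$
*Let $I_0$ be the part of $I$ that they do not cover. Then, with $C=C(s,K,\kappa,M,A)$,*
$$\Delta(\mathcal P_n,\mathcal W_n)^2\le C\sum_{J\in\mathcal J}\frac1{T_n\nu_0(J)}+T_n\sup_{f,f_1\in\mathcal F}\int_{I_0}(\sqrt f-\sqrt{f_1})^2d\nu_0 .$$

The sum also appears in [9, Theorem 2.5]. There, the total squared approximation error multiplied by $T_n$ must in addition tend to zero. Here it need only be bounded on each cell.

**Theorem 2.2.** *Let $p\in[1,2]$ satisfy $\int(|y|^p\wedge1)\,\nu_0(dy)<\infty$, which always holds for $p=2$. Assume (H1), (H2) and (S$_p$). For every estimator $\hat f$ based on $\lfloor n/2\rfloor$ increments and taking countably many values in $\mathcal F$,*
$$\Delta(\mathcal P_n,\mathcal Q_n)^2\le C\,n\Delta_n^2\,\sup_{f\in\mathcal F}E_f\|\hat f-f\|_{C^p}^2,$$
*where $C$ depends only on $p$, $\nu_0$ and $\mathcal F$. In particular, $\Delta(\mathcal P_n,\mathcal Q_n)^2=O(n\Delta_n^2)$.*

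For the sharp results, put $\omega_n=T_n^{-(2s-1)/(4s+2)}$ and
$$\Gamma_n=\begin{cases}T_n^{1/(4s+2)},&\alpha=-1,\\ T_n^{1/(4s+2)}\ln T_n,&\alpha=0,\\ T_n^{(2\alpha+1)/(4s+2)},&\alpha>0,\ 2s>2\alpha^2+3\alpha,\\ T_n^{\alpha/(2s-\alpha)},&\alpha>0,\ 2s<2\alpha^2+3\alpha.\end{cases}$$

**Theorem 2.3.** *Under (P$_{-1,s}$), for every $s>1/2$,*
$$\Delta(\mathcal P_n,\mathcal W_n)\asymp\omega_n,\qquad \Delta(\mathcal Q_n,\mathcal W_n)\asymp\omega_n+\min\{1,\Delta_n\Gamma_n\}.$$
*Hence $\mathcal Q_n$ is asymptotically equivalent to $\mathcal W_n$, or to $\mathcal P_n$, if and only if $n\Delta_n^{4s+3}\to0$.*

The lower bound in the first relation is that of [11].

**Theorem 2.4.** *Under (P$_{\alpha,s}$), $\Delta(\mathcal P_n,\mathcal W_n)=O(\omega_n)$. Suppose also that one of the following holds:*

1. *$\alpha=0$;*
2. *$0<\alpha<1<s$ and $2s\ne2\alpha^2+3\alpha$;*
3. *$1<s<\alpha<2$.*

*Then*
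$$\Delta(\mathcal Q_n,\mathcal W_n)\to0\iff\Delta(\mathcal Q_n,\mathcal P_n)\to0\iff\Delta_n\Gamma_n\to0 .$$

We do not determine the threshold in the remaining cases, notably $1\le\alpha\le s$.

**Remark 2.5.** The hypotheses of [9] are abstract approximation conditions, verified there for subsets of Hölder classes. We work with Hölder classes directly.

Two points in the arXiv text of [9] affect the comparison. First, the rate $n^{-(2b+1)/10}\ln n$ stated in its Example 3.1 for $\Delta_n=n^{-b}$ contradicts Theorem 2.3 when $b$ is near 1. That rate comes from a multinomial error term $m\ln m/\sqrt n$, although only about $T_n$ increments are nonzero. Second, the proof of its Lemma 4.8 subtracts an independent copy of the small jumps, which does not remove them. We use neither step.

## 3. Examples

When an exponent $b$ appears, $\Delta_n=n^{-b}$ with $0<b<1$.

**Example 3.1** (Finite Lévy measure). Let $\nu_0$ be Lebesgue measure on $(0,1]$. Let $\mathcal F=\{\kappa\le f\le M,\ [f']_\gamma\le K\}$, with $\kappa<1<M$ and $\gamma\in(0,1]$. This is the class of [9, Example 3.1]. The discrete experiment is equivalent to (1) exactly when $b>1/(4\gamma+7)$. For $\gamma=1$ we get $\Delta(\mathcal P_n,\mathcal W_n)\asymp T_n^{-3/10}$. The exponent is $1/10$ in [9], and the best exponent in the upper bound of [11] is $1/6$.

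**Example 3.2** (Infinite Lévy measure, finite variation). Under (P$_{0,s}$), equivalence holds exactly when $b>1/(4s+3)$. For the truncated gamma family $f(x)=e^{-\lambda x}$, $0<\lambda\le\lambda_0$, it holds for every $b$, whereas [9] needs $b>1/2$. Under (P$_{1/2,2}$), it holds exactly when $b>1/6$.

**Example 3.3** (Infinite variation). Under (P$_{\alpha,s}$) with $1<s<\alpha<2$, equivalence holds exactly when $n\Delta_n^{2s/\alpha}\to0$. So the moment condition in Theorem 2.2 cannot be dropped.

Next, let $g(x)=x^{-2}$ on $(0,\infty)$ and $f(x)=2-e^{-\lambda x^3}$, with $\lambda$ in a compact interval of $(0,\infty)$. For every $\varepsilon>0$,
$$\Delta(\mathcal Q_n,\mathcal W_n)=O\big(T_n^{-1/2+\varepsilon}+\sqrt{\Delta_n}\big).\tag{2}$$
Equivalence thus holds however slowly $\Delta_n$ tends to zero. For densities of this form, [9, Example 3.3] needs $b>3/4$.

## 4. Proofs of the main results

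We write $T=T_n$ and $\tau=\Delta_n$, and take $n$ large. The constants $c,C>0$ do not depend on $n$ or $f$. The Hellinger distance is defined by $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$.

### 4.1. Proof of Theorem 2.1

On each cell we estimate $f$ by a polynomial and change variables so that the intensity becomes almost constant. The Haar construction of [2] is then accurate enough for every $s$. The next lemma is a version of [2, Theorem 3] for unnormalized intensities, and follows its proof.

**Lemma 4.1.** *Let $\beta\in(1/2,1]$ and $\ell>0$. Consider functions $u$ on $[0,1]$ with $c\le u\le1/c$. There are kernels in both directions between $\mathrm{PP}(\ell u\,dt)$ and $dy=2\sqrt{\ell u}\,dt+dW$, not depending on $u$, with squared Hellinger error at most*
$$C\big(\ell^{-1}+[u]_\beta^2+\ell\,[u]_\beta^4\big).$$

*Proof.* For a dyadic interval $D$ with halves $D',D''$, let $N_D$ be its number of points, $\ell_D=EN_D$ and $p_D=\ell_{D'}/\ell_D$. Let $o_D\le\min(1/c,[u]_\beta|D|^\beta)$ be the oscillation of $u$ on $D$.

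Apply the first map of Fact A.3 to $N_{[0,1]}$ and the second to every pair $(N_D,N_{D'})$, with independent uniform variables. We compare the resulting sequence with the Haar coefficients of $y$. These are independent normal variables with variance one and means
$$a_0=2\sqrt\ell\int_0^1\sqrt u,\qquad a_D=2\sqrt{\ell/|D|}\Big(\int_{D'}\sqrt u-\int_{D''}\sqrt u\Big).$$
We have $|2p_D-1|\le Co_D$. Expanding the square root about the mean of $u$ on $D$ gives
$$|a_0-2\sqrt{\ell_{[0,1]}}|\le C\sqrt\ell\,[u]_\beta^2,\qquad |a_D-\sqrt{\ell_D}(2p_D-1)|\le C\sqrt{\ell_D}\,o_D^2 .$$
So the first coordinate contributes at most $C(\ell^{-1}+\ell[u]_\beta^4)$.

Add the other coordinates one at a time, from coarse to fine. By Fact A.3, the conditional squared Hellinger distance of coordinate $D$ is at most
$$G_D=C\big(o_D^2+(N_D+\ell_D)o_D^4+(\sqrt{N_D}-\sqrt{\ell_D})^2o_D^2\big).$$
Let $P,Q$ be the laws of the earlier coordinates on the Poisson and Gaussian sides. Adding coordinate $D$ increases $H^2$ by at most
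$$\int G_D\sqrt{dP\,dQ}\le(E_PG_D^2)^{1/2}\le C(o_D^2+\ell|D|o_D^4).$$
Since $\beta>1/2$, summing over $D$ gives the stated bound. Martingale convergence extends it to the infinite sequence. The counts are deterministic functions of the transformed sequence, so the inverse map satisfies the same bound. ∎

*Proof of Theorem 2.1.* Both experiments are products over $I_0$ and the cells. On $I_0$, simulate from a fixed $f_1\in\mathcal F$. By Fact A.1, this gives the last term. It remains to achieve squared Hellinger error $C/\ell$ on a cell $J$, where $\ell=T\nu_0(J)/2$. We may assume $\ell\ge1$.

Split each experiment on $J$ into two independent copies with horizon $T/2$. Rescale $J$ to $[0,1]$, and let $\bar\nu$ be the normalized image of $\nu_0$. Its density lies in $[1/A,A]$.

*Step 1: estimation.* The rescaled $f$ differs from a polynomial of degree at most $k$ by at most $C|J|^s\le C\ell^{-1/2}$ in $C^\beta$. The orthonormal polynomials of $L^2(\bar\nu)$ of degree at most $k$ are bounded in $C^\beta$. Hence the projection of $f$ on their span is also within $C\ell^{-1/2}$ of $f$ in $C^\beta$.

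The empirical coefficients from $\mathrm{PP}(\ell f\bar\nu)$ are unbiased and have fourth central moments $O(\ell^{-2})$. They give an estimator with
$$E\|\hat f-f\|_{C^\beta}^4\le C\ell^{-2}.\tag{3}$$
Replace $\hat f$ by 1 if $\inf\hat f<\kappa/2$ or if $\|\hat f\|_{C^\beta}$ exceeds a large constant. On that event the original error was at least $c$, so (3) persists. In the Gaussian experiment, estimate $\sqrt f$ in the same way and square the result.

*Step 2: change of variables.* Fix a value $f_0$ of the estimator. Let $c_0=\int f_0\,d\bar\nu$, and let $F$ be the distribution function of $f_0\bar\nu/c_0$. It is bi-Lipschitz with uniform constants. It maps $\mathrm{PP}(\ell f\bar\nu)$ to $\mathrm{PP}(\ell c_0u\,dt)$, where
$$u=(f/f_0)\circ F^{-1},\qquad [u]_\beta\le C\|f-f_0\|_{C^\beta}.$$
The isometry $\phi\mapsto(\phi\circ F)\sqrt{f_0/c_0}$ from $L^2(dt)$ onto $L^2(\bar\nu)$ turns the Gaussian observation into white noise with drift $2\sqrt{\ell c_0u}$. Lemma 4.1, (3) and Fact A.2 now give squared error $C/\ell$ in both directions. ∎

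### 4.2. Proof of Theorem 2.2

We join the observations by bridges drawn under an estimate of $f$. Let $B_f(x)$ be the conditional law of $(X_t)_{t\le\tau}$ given $X_\tau=x$.

**Lemma 4.2.** *Assume (H1) and (H2), and let $f,f_0\in\mathcal F$. Extend $v=\sqrt{f/f_0}-1$ from $I\setminus\{0\}$ to a bounded measurable function on $\mathbb R$. Put $V(x,y)=v(x+y)-v(x)-v(y)$. Then*
$$E_fH^2\big(B_f(X_\tau),B_{f_0}(X_\tau)\big)\le C\tau^2\Big(\int v^2d\nu_0\Big)^2+C\tau\int E_{f_0}V(X_\tau,y)^2\,\nu_0(dy).$$

*Proof.* Work under $f_0$. Let $\Lambda$ be the likelihood ratio of $f$ to $f_0$ on $[0,\tau]$, and let $\bar\Lambda=E[\Lambda\mid X_\tau]$. The left side equals $E(\sqrt\Lambda-\sqrt{\bar\Lambda})^2$. Since $E[\sqrt\Lambda\mid X_\tau]\le\sqrt{\bar\Lambda}$, this is at most
$$2E\operatorname{Var}(\sqrt\Lambda\mid X_\tau)\le2\operatorname{Var}\big(\sqrt\Lambda-v(X_\tau)\big).$$
Adding a jump of size $y$ multiplies $\sqrt\Lambda$ by $1+v(y)$. It therefore changes $\sqrt\Lambda-v(X_\tau)$ by
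$$v(y)(\sqrt\Lambda-1)-V(X_\tau,y).$$
Apply the Poincaré inequality of Fact A.4, together with the bound $E(\sqrt\Lambda-1)^2\le M\tau\int v^2d\nu_0$ from Fact A.1. ∎

*Proof of Theorem 2.2.* We first show that the right side in Lemma 4.2 is at most $C\tau^2\|f-f_0\|_{C^p}^2$. Note that $\|v\|_{C^p}\le C\|f-f_0\|_{C^p}\le C$ on $I$.

If $\nu_0$ is finite, remove the drift and set $v=0$ at the origin and outside $I$. Then $V(0,y)=0$, $|V|\le3\|v\|_\infty$ and $P(X_\tau\ne0)\le C\tau$, which gives the claim.

If $\nu_0$ is infinite, then $v(0)=0$. Extend $v$ to $\mathbb R$ with comparable $C^p$ norm. From $V(x,y)=\int_0^x(v'(t+y)-v'(t))\,dt$ and $|V|\le3\|v\|_\infty$, we get
$$|V(x,y)|\le C\|v\|_{C^p}(|x|\wedge1)(|y|\wedge1)^{p-1}\qquad\text{for }|x|\le|y|.\tag{4}$$
Since $V$ is symmetric and $p\le2$, it follows that for all $x,y$,
$$V(x,y)^2\le C\|v\|_{C^p}^2(|x|\wedge1)^p(|y|\wedge1)^p.$$
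Moreover $E(|X_\tau|\wedge1)^p\le C\tau$. Indeed, jumps larger than one occur with probability $O(\tau)$, and the drift is uniformly bounded by (H1) and (H2). By the Burkholder–Davis–Gundy inequality, the compensated small jumps have $p$-th moment at most $C\tau\int_{|y|\le1}|y|^pd\nu_0$. Finally, $\int v^2d\nu_0\le C\|v\|_{C^p}^2$, and the claim follows.

Now split the increments into two halves. In each half, draw the bridges using the estimator computed from the other half. Given all increments, the true bridges are independent, and so are the simulated ones. The squared Hellinger error is thus at most the sum of the $n$ expected errors. Each increment is independent of the estimator used for its bridge, so the claim applies to every term. ∎

### 4.3. Upper bounds in Theorems 2.3 and 2.4

We may enlarge $\mathcal F$ to the convex class defined by (H1), (S$_s$) and, if $\alpha\ge0$, $f(0)=1$. We first choose cells and treat $\mathcal P_n$. For $\mathcal Q_n$ we then linearize the density of an increment, construct an estimator, and correct the observed points by thinning and superposition.

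Let $x_*$ be the power of 2 with $1\le Tx_*^{2s-\alpha}<2^{2s-\alpha}$, and put $\theta=(2s-\alpha)/(2s+1)\in(0,1]$. For $r=x_*,2x_*,4x_*,\dots,1/2$, cut the block $(r,2r]$ into $\lceil(r/x_*)^\theta\rceil$ equal cells. Call this family $\mathcal J$. Its first cell is $J_*=(x_*,2x_*]$. Cells in adjacent blocks have comparable lengths, and
$$T\nu_0(J)|J|^{2s}\asymp1,\qquad x_*\le|J|\le CT^{-1/(2s+1)},\qquad\#\mathcal J\asymp T^{1/(2s+1)}.\tag{5}$$

**Lemma 4.3.** *Under (P$_{\alpha,s}$), $\Delta(\mathcal P_n,\mathcal W_n)\le C\omega_n$.*

*Proof.* By (5),
$$\sum_{J\in\mathcal J}\frac1{T\nu_0(J)}\le C\sum_J|J|^{2s}\le C\max_J|J|^{2s-1}\le C\omega_n^2 .$$
If $\alpha=-1$, add the cell $(0,x_*]$, which also satisfies (5). If $\alpha\ge0$, add the uncut dyadic blocks between $T^{-B}$ and $x_*$, where $B$ is a large constant. They satisfy the conditions of Theorem 2.1 and contribute $O(T^{-1}\ln T)$. Since $|f(x)-1|\le Cx^\beta$, the uncovered part contributes $O(T^{1-B(2\beta-\alpha)})$. Both terms are $O(\omega_n^2)$. ∎

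From here to Proposition 4.7, assume that either $\alpha\in\{-1,0\}$ or case 2 of Theorem 2.4 holds. Then $\beta>\alpha$. Remove the drift, so that $X$ is the sum of its jumps. Put
$$\Psi(t)=1+\nu_0((t,1]),\qquad\Gamma^2=\sum_{J\in\mathcal J}\Psi(|J|)^2 .$$
For $t\le1$ we have $t^{-\alpha}\le C\Psi(t)$ and $\Psi(t/2)\le C\Psi(t)$. Also $\Psi(x_*)\le\Gamma$. We claim that
$$\Gamma\asymp\Gamma_n,\qquad\Psi(x_*)^{1/2}\sum_J\nu_0(J)^{1/2}\le C\Gamma.\tag{6}$$

For $\alpha\le0$, every $\Psi(|J|)$ is comparable to $\Psi(x_*)$. Then (6) follows from (5) and the Cauchy–Schwarz inequality.

For $\alpha>0$, sum over the blocks $r=2^jx_*$ to get
$$\Gamma^2\asymp x_*^{-2\alpha}\sum_j2^{ja},\qquad\Psi(x_*)^{1/2}\sum_J\nu_0(J)^{1/2}\asymp x_*^{-\alpha}\sum_j2^{j(\theta-\alpha)/2},$$
where
$$a=\theta-\alpha+\alpha(2\theta-1)=\frac{2s-2\alpha^2-3\alpha}{2s+1}.$$
The first relation gives $\Gamma\asymp\Gamma_n$. If $\theta<\alpha$, the second sum is bounded. If $\theta\ge\alpha$, then $\theta\ge s/(s+1)>1/2$, so $a>\theta-\alpha\ge0$. In both cases (6) follows.

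Let $Q_f$ be the law of $X_\tau$.

**Lemma 4.4.** *On $(0,\infty)$, $Q_f$ has a density $q_f$. With $u_f=q_f/(\tau g)$, for $0<x\le1$,*
$$Q_f((x,\infty))\le C\tau\Psi(x),\qquad u_f(x)\le C,\qquad u_f(x)\le f(x)+C\tau\Psi(x).$$

*Proof.* Separating the jumps above $x$ and using Markov's inequality gives
$$Q_f((x,\infty))\le\tau\nu((x,1])+\frac\tau x\int_0^xy\,\nu(dy)\le C\tau\Psi(x).$$
Let $\chi(y)=y^{-\alpha}f(y)1_{(0,1]}(y)$. The Mecke formula gives $xQ_f(dx)=\tau(\chi*Q_f)(x)\,dx$. So the density exists, and
$$u_f(x)=x^\alpha\int_{[0,x/2]}\chi(x-z)\,Q_f(dz)+x^\alpha\int_0^{x/2}\chi(y)q_f(x-y)\,dy.\tag{7}$$
If $\alpha\le0$, then $\chi\le Mx^{-\alpha}$ on $(0,x]$, and hence $u_f\le M$.

Let $\alpha>0$. Then $|Ee^{izX_\tau}|\le e^{-c\tau|z|^\alpha}$ for $|z|\ge1$, so $q_f\le C\tau^{-1/\alpha}$. In particular $S=\sup_{(0,1]}u_f$ is finite. By (7), $u_f(x)\le C+CS\tau x^{-\alpha}$. This is at most $C+S/2$ when $\tau x^{-\alpha}\le c_1$, for a small constant $c_1$. For the other $x$, we have $u_f(x)\le C\tau^{-1-1/\alpha}x^{1+\alpha}\le C$. Hence $S\le C$.

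Finally, $|\chi(x-z)-\chi(x)|\le Cx^{-\alpha}(z/x)^\beta$ for $z\le x/2$. Inserting this and $q_f\le C\tau g$ in (7) gives $u_f(x)\le f(x)+C\tau x^{-\alpha}$. ∎

For a function $\phi$, put $e_J(\phi)^2=T\int_J\phi^2d\nu_0$, and define the seminorm
$$\mathcal N(\phi)=\Big(\sum_J\Psi(|J|)^2e_J(\phi)^2\Big)^{1/2}+\Psi(x_*)^{1/2}\sum_J\nu_0(J)^{1/2}e_J(\phi)+\Gamma e_{J_*}(\phi).$$
The Cauchy–Schwarz inequality gives
$$\mathcal N(\phi)\le3\Gamma\Big(\sum_Je_J(\phi)^2\Big)^{1/2}.\tag{8}$$
For random $\phi$, Minkowski's inequality and (6) give
$$E\mathcal N(\phi)^2\le C\Gamma^2\max_JEe_J(\phi)^2.\tag{9}$$

Fix $L\ge1$. Put $\varepsilon=x_*/L$ if $\alpha\ge0$, and $\varepsilon=0$ if $\alpha=-1$. Write $\|\phi\|_\varepsilon^2=T\int_\varepsilon^1\phi^2d\nu_0$. Only constants written $C_L$ depend on $L$.

**Lemma 4.5.** *For $f,f_0\in\mathcal F$, let $h=f-f_0$ and $R=u_f-u_{f_0}-h$. Then*
$$\|R\|_\varepsilon+\tau\|\Psi h\|_\varepsilon\le C_L\tau\big(\Gamma+\mathcal N(h)\big).\tag{10}$$
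*If $\alpha\ge0$, then also*
$$T\int_0^\varepsilon h^2d\nu_0\le CL^{\alpha-2\beta}\big(1+e_{J_*}(h)\big)^2.\tag{11}$$

*Proof.* Write $e_J=e_J(h)$. Let $\tilde J$ be the set of points of $[0,1]$ within distance $|J|$ of $J$. By (5), the root mean square of $h$ on $J$ is of order $|J|^se_J$. Taylor's formula and the equivalence of norms on polynomials of degree at most $k$ give
$$\sup_{\tilde J}|h|+|J|^\beta[h]_{\beta,\tilde J}\le C|J|^s(1+e_J).\tag{12}$$
Note that $\tilde J_*\supset[0,x_*]$. If $\alpha\ge0$, then $h(0)=0$, so $|h(x)|\le Cx_*^{s-\beta}x^\beta(1+e_{J_*})$ for $x\le x_*$. This proves (11). It also gives
$$\sqrt T\int_0^{x_*}|h|\,d\nu_0\le C\nu_0(J_*)^{1/2}(1+e_{J_*}),\tag{13}$$
which for $\alpha=-1$ follows directly from (12).

Let $\mu=hg1_{(0,1]}$, which is integrable. Let $\bar Q=\int_0^1Q_{f_0+th}\,dt$, with density $\bar q$ on $(0,\infty)$. Differentiating the characteristic function of $Q_{f_0+th}$ in $t$ shows that
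$$gR=\mu*\bar Q-\mu-\bar q\int\mu\qquad\text{a.e. on }(0,1].$$
By convexity of $\mathcal F$, the first two bounds of Lemma 4.4 hold for $\bar Q$.

For $x$ in a cell $J$, put $d=|J|/2$. For $x\le x_*$, put $d=x/2$ and $J=J_*$. Split the convolution $\int\mu(x-z)\bar Q(dz)$ at $z=d$ and $z=x/2$. Since $g\asymp g(x)$ on $[x/2,x]$, we obtain $|R|\le C\tau(R_1+R_2+R_3)$, where
$$R_1(x)=\frac1{g(x)}\int_0^d|\mu(x-z)-\mu(x)|g(z)\,dz+\Psi(d)|h(x)|,$$
$$R_2(x)=\int_d^{x/2}|h(x-z)|g(z)\,dz,\qquad R_3=\int_0^1|h|\,d\nu_0 .$$

*The term $R_1$.* For $z\le d$, (12) gives
$$|\mu(x-z)-\mu(x)|\le Cg(x)|J|^s(1+e_J)(z/d)^\beta .$$
As $\beta>\alpha$, it follows that $R_1(x)\le C\Psi(d)|J|^s(1+e_J)$. On $(\varepsilon,x_*]$ we have $\Psi(d)\le C_L\Psi(x_*)$, and this interval has $\nu_0$-measure at most $C_L\nu_0(J_*)$. By (5),
$$\|R_1\|_\varepsilon^2\le C_L\sum_J\Psi(|J|)^2(1+e_J)^2\le C_L\big(\Gamma+\mathcal N(h)\big)^2.$$
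This also bounds $\|\Psi h\|_\varepsilon^2$, because $\Psi|h|\le R_1$.

*The term $R_2$.* It vanishes for $x\le x_*$. On a block $(r,2r]$, $d$ is constant, and Young's inequality gives
$$\int_r^{2r}R_2^2\,dx\le\Psi(d)^2\int_{r/2}^{2r}h^2\,dx .$$
Multiply by $Tg(r)$ and sum over the blocks, using (12) on $(x_*/2,x_*]$. This gives the same bound as for $R_1$.

*The term $R_3$.* We have $\|R_3\|_\varepsilon\le C_L\Psi(x_*)^{1/2}\sqrt T\,R_3$, and $\sqrt T\int_J|h|\,d\nu_0\le\nu_0(J)^{1/2}e_J$. With (13), this gives $\|R_3\|_\varepsilon\le C_L(\Gamma+\mathcal N(h))$. ∎

**Lemma 4.6.** *If $\tau\Gamma$ is below a sufficiently small constant, there is an estimator $\hat f$ based on $n_1=\lfloor n/2\rfloor$ increments, with countably many values in $\mathcal F$, such that $\sup_fE_f\mathcal N(f-\hat f)^2\le C\Gamma^2$.*

*Proof.* Let $\Pi$ be the $L^2(\nu_0)$ projection on the functions that are polynomials of degree at most $k$ on each cell. Take an orthonormal basis on each cell. For a basis function $\phi$, estimate $\int\phi u_f\,d\nu_0$ by
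$$\frac1{n_1\tau}\sum_{i\le n_1}\phi(X_{i\tau}-X_{(i-1)\tau}).$$
This is unbiased, with variance at most $C/T$ by Lemma 4.4. By (9), the resulting estimator $\hat u$ satisfies $E\mathcal N(\hat u-\Pi u_f)^2\le C\Gamma^2$.

Choose a sequence in $\mathcal F$ whose image under $f\mapsto\Pi u_f$ is dense in the image of $\mathcal F$. Let $\hat f$ be its first element that minimizes $\mathcal N(\hat u-\Pi u_{\hat f})$ to within $\Gamma$. Then
$$\mathcal N\big(\Pi(u_f-u_{\hat f})\big)\le2\mathcal N(\hat u-\Pi u_f)+\Gamma .$$
Apply Lemma 4.5 with $f_0=\hat f$ and $L=1$, and write
$$h=(h-\Pi h)+\Pi(u_f-u_{\hat f})-\Pi R .$$
By Taylor's formula and (5), $e_J(h-\Pi h)\le C$. Hence (8), (9) and (10) give
$$\mathcal N(h)\le C\Gamma+2\mathcal N(\hat u-\Pi u_f)+C\tau\Gamma\big(\Gamma+\mathcal N(h)\big).$$
For small $\tau\Gamma$, the last occurrence of $\mathcal N(h)$ is absorbed on the left. ∎

**Proposition 4.7.** *If $\tau\Gamma$ is sufficiently small, then*
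$$\delta(\mathcal Q_n,\mathcal P_n)\le C_L\tau\Gamma+CL^{\alpha/2-\beta}.$$
*The last term is absent when $\alpha=-1$.*

*Proof.* Fix $f_0\in\mathcal F$ and a set of $n'\le n$ increments. Keep those in $(\varepsilon,1]$ and forget their order. Their number is binomial, and given that number they are i.i.d. By Fact A.5, they are within total variation $Q_f((\varepsilon,1])\le C_L\tau\Gamma$ of $\mathrm{PP}(n'\tau u_f\nu_0)$ on $(\varepsilon,1]$.

Retain a point at $x$ with probability $\pi(x)=\min\{1,f_0(x)/u_{f_0}(x)\}$. Then add an independent Poisson process with intensity $n'\tau(f_0-\pi u_{f_0})\nu_0$ on $(\varepsilon,1]$ and $n'\tau f_0\nu_0$ on $(0,\varepsilon]$. This turns the Poisson process above into $\mathrm{PP}(n'\tau\tilde f\nu_0)$, where $\tilde f=f_0$ on $(0,\varepsilon]$ and
$$\tilde f=f_0+\pi(u_f-u_{f_0})=f-(1-\pi)h+\pi R\qquad\text{on }(\varepsilon,1].$$
Lemma 4.4 gives $1-\pi\le C\tau\Psi$. By Fact A.1, (H1) and Lemma 4.5, the total error with respect to $\mathrm{PP}(n'\tau\nu)$ is at most
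$$C_L\tau\big(\Gamma+\mathcal N(h)\big)+CL^{\alpha/2-\beta}\big(1+\mathcal N(h)/\Gamma\big).$$
The second term is absent if $\alpha=-1$.

Now apply Fact A.2 to the two halves of the sample, with the estimator of Lemma 4.6. This estimator is also available from the Poisson process of the second half, since increments can be simulated from it. ∎

*Proof of the upper bounds.* For $\alpha=-1$, Proposition 4.7 and (6) give $\Delta(\mathcal P_n,\mathcal Q_n)\le C\min\{1,\tau\Gamma_n\}$. In cases 1 and 2 of Theorem 2.4, suppose $\tau\Gamma_n\to0$. Letting $n\to\infty$ and then $L\to\infty$ gives $\Delta(\mathcal P_n,\mathcal Q_n)\to0$.

In case 3, draw all bridges under $f_0=1$, and put $\zeta=2s-\alpha\in(0,\alpha)$. Use (4) with $p=s$, and split the integral at $y=|x|\wedge1$. This gives
$$\int V(x,y)^2\,\nu_0(dy)\le C(|x|\wedge1)^\zeta .$$
For $t\le1$, jumps above $t$ occur with probability $O(\tau t^{-\alpha})$. The rest of $X_\tau$ has mean $O(\tau t^{1-\alpha})$ and variance $O(\tau t^{2-\alpha})$. Hence $P(|X_\tau|>t)\le C\tau t^{-\alpha}$, and so $E(|X_\tau|\wedge1)^\zeta\le C\tau^{\zeta/\alpha}$. Lemma 4.2 yields
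$$\Delta(\mathcal P_n,\mathcal Q_n)^2\le CT\tau^{\zeta/\alpha}=C(\tau\Gamma_n)^{\zeta/\alpha}.$$

In every case, Lemma 4.3 transfers the conclusion to $\mathcal W_n$. ∎

### 4.4. Lower bounds in Theorems 2.3 and 2.4

A second jump in the same sampling interval can hide the fine position of the first. On a suitable subfamily, this has the effect of shortening the horizon.

**Lemma 4.8.** *Assume (P$_{\alpha,s}$). Let $0<r\le1/2$, let $m\ge4$ be an integer, and put $w=r/m$. Suppose that $Tg(r)w^{2s+1}\ge1$ and $\tau\nu_0((w,r])\le1$. With $\eta=\tau\nu_0((2w,r])/3$,*
$$\delta(\mathcal Q_n,\mathcal W_n)\ge c\min\{1,\eta\sqrt m\}-C\tau r^{-\alpha}-C\omega_n ,$$
*where $c$ and $C$ do not depend on $r$ or $m$.*

*Proof.* Put $\lambda=\nu_0((r,2r])\asymp r^{-\alpha}$. We may assume $\tau\lambda\le1$, since otherwise the bound is trivial.

*Step 1: a subfamily.* Fix a smooth $\phi\ne0$ supported in $(0,1)$, with $\phi(y+1/2)=-\phi(y)$ for $0<y\le1/2$. Cut $(r,2r]$ into cells $J_1,\dots,J_m$ of length $w$. For $\sigma\in\{\pm1\}^m$, set
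$$f_\sigma(x)=1+\frac{g(r)}{g(x)}\sum_{i=1}^m\sigma_ia_i\,\phi\Big(\frac{x-r}w-i+1\Big).$$
Let $f_\pm$ be the two possible restrictions to $J_i$. Choose $a_i>0$ so that
$$T\int_{J_i}(\sqrt{f_+}-\sqrt{f_-})^2d\nu_0=d_0^2,$$
where $d_0$ is a small constant. Then $a_i\asymp d_0(Tg(r)w)^{-1/2}\le d_0w^s$. So $\|f_\sigma-1\|_{C^s}\le Cd_0$, and $f_\sigma\in\mathcal F$.

Restrict all experiments to this subfamily, which can only decrease deficiencies. Write $\mathcal P(t)$ and $\mathcal W(t)$ for the continuous and Gaussian experiments with horizon $t$.

*Step 2: erasure.* The jumps in $(r,2r]$ have rate $\lambda$, for every $\sigma$, and a law that we call $F_\sigma$. The rest of an increment is independent of them, and its law $\rho$ does not depend on $\sigma$.

The law of the sum of the jumps in $(w,r]$ dominates $e^{-1}\tau g1_{(w,r]}\,dx$. As $g$ is nonincreasing, this measure and its translate by $w/2$ both dominate $\frac\tau3g1_{(2w,r]}\,dx$, which has mass $\eta$. Hence there is a probability $\rho_0$ such that $\rho$ and its translate by $w/2$ both dominate $\eta\rho_0$.

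For $y\in(r,2r]$, put $y^-=y$ if $y$ lies in the left half of its cell, and $y^-=y-w/2$ otherwise. The translate of $\rho$ by $y$ then dominates $\eta$ times the translate of $\rho_0$ by $y^-$. By the antisymmetry of $\phi$, the law of $y^-$ under $F_\sigma$ does not depend on $\sigma$. Therefore
$$F_\sigma*\rho=\eta\rho_1+(1-\eta)\mathsf KF_\sigma,\tag{14}$$
for a probability $\rho_1$ and a kernel $\mathsf K$ that do not depend on $\sigma$.

*Step 3: a shorter horizon.* Let $k_i$ be Poisson with mean $\tau\lambda$ and let $b_i$ be Bernoulli with mean $\eta$, all independent. Here $k_i$ represents the number of jumps in $(r,2r]$ during the $i$-th interval. By (14), the $i$-th increment can be simulated from
$$\xi_i=k_i-b_i1_{\{k_i=1\}}$$
independent draws from $F_\sigma$. So $\mathcal Q_n$ is a randomization of a sample from $F_\sigma$ of size $\sum_i\xi_i$: given this size, draw the $(k_i,b_i)$ from their conditional law.

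We have $E\xi_1=\tau\lambda(1-\eta e^{-\tau\lambda})$ and $E\xi_1(\xi_1-1)=(\tau\lambda)^2$. By Fact A.5, the sample size is within total variation $C\tau\lambda$ of a Poisson variable with the same mean. Thus
$$\delta(\mathcal P(T'),\mathcal Q_n)\le C\tau\lambda,\qquad T'=T(1-\eta e^{-\tau\lambda})\ge 2T/3.$$
Lemma 4.3 at horizon $T'$ and the triangle inequality give
$$\delta(\mathcal W(T'),\mathcal W(T))\le C\omega_n+C\tau\lambda+\delta(\mathcal Q_n,\mathcal W_n).\tag{15}$$

*Step 4: two Gaussian experiments.* Put the uniform prior on $\sigma$. The task is to guess at least $j$ signs correctly, with zero–one loss. The posterior is a product, so it is optimal to choose the more probable sign in each cell.

The number of correct guesses is then binomial. Its success probability is $p_1=\Phi(d_0)$ in $\mathcal W(T)$ and $p_2=\Phi(d_0\sqrt{T'/T})$ in $\mathcal W(T')$, where $\Phi$ is the standard normal distribution function. Note that $p_1-p_2\ge c\eta$.

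Take $j=\lceil mp_1\rceil$. For $\max\{1/2,p_1-m^{-1/2}\}\le p\le p_1$, Stirling's formula gives
$$\frac d{dp}P(\mathrm{Bin}(m,p)\ge j)=mP(\mathrm{Bin}(m-1,p)=j-1)\ge c\sqrt m .$$
The two Bayes risks therefore differ by at least $c\min\{1,\eta\sqrt m\}$. Fact A.1 and (15) finish the proof. ∎

*Proof of the lower bounds.* Suppose first that $\alpha\le0$ or $2s>2\alpha^2+3\alpha$. Take $r=1/2$ and $m_0=\lfloor T^{1/(2s+1)}/2\rfloor$. Let $m$ be the largest integer not exceeding $m_0$ for which $\tau\nu_0((r/m,r])\le1$. Then $m\to\infty$ and $\eta\asymp\tau(1+\nu_0((w,1]))$.

If $m<m_0$, maximality gives $\eta\ge c$. If $m=m_0$, then $\eta\sqrt m\asymp\tau\Gamma_n$. Since $\tau=o(\min\{1,\tau\Gamma_n\})$, Lemma 4.8 yields
$$\delta(\mathcal Q_n,\mathcal W_n)\ge c\min\{1,\tau\Gamma_n\}-C\omega_n.\tag{16}$$
So the condition $\tau\Gamma_n\to0$ is necessary.

For $\alpha=-1$, apply Fact A.6 with $t=\lfloor T\rfloor$ and radius $K_0/2$. For each density $u$ in that fact, $f=tu/T$ belongs to $\mathcal F$ when $T$ is large, and $Tf=tu$. Hence
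$$\delta(\mathcal Q_n,\mathcal W_n)\ge\delta(\mathcal P_n,\mathcal W_n)\ge c\omega_n .$$
Together with (16), this completes the proof of Theorem 2.3.

Finally, let $\alpha>0$ and $2s<2\alpha^2+3\alpha$, which includes case 3. Suppose that $\tau\Gamma_n\ge c_2>0$ along a subsequence. For constants $m\ge4$ and $z\in(0,1)$, take $w=(\tau/z)^{1/\alpha}$ and $r=mw$, so that $r\to0$. Then
$$Tg(r)w^{2s+1}=m^{-1-\alpha}(\tau\Gamma_n/z)^{(2s-\alpha)/\alpha},\qquad\tau\nu_0((w,r])\le z/\alpha,\qquad\eta\ge cz .$$
For each $m$, the hypotheses of Lemma 4.8 hold once $z$ is small enough. Its bound is then at least $z(c-Cm^{-\alpha})-C\omega_n$. Choose $m$ large and then $z$ small. The deficiency stays bounded away from zero along the subsequence.

By Lemma 4.3, the same necessary conditions hold with $\mathcal P_n$ in place of $\mathcal W_n$. This completes the proof of Theorem 2.4. ∎

## 5. Proofs of the examples

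The thresholds follow by substituting $T=n\tau$ in Theorems 2.3 and 2.4. In Example 3.1, $s=1+\gamma$. In Example 3.2, the functions $e^{-\lambda x}$ lie in a class satisfying (P$_{0,s}$) for every $s$, so we may choose $s$ with $b>1/(4s+3)$.

It remains to prove (2). The family satisfies (H1), (H2) and (S$_s$) for every $s$. On $(0,1]$, use the cells of Lemma 4.3 with $\alpha=1$. On $(1,\ln T]$, use cells of length of order $T^{-1/(2s+1)}$. Beyond $\ln T$, any two members of the family differ by at most $e^{-c(\ln T)^3}$. Theorem 2.1 gives
$$\Delta(\mathcal P_n,\mathcal W_n)^2\le C(\ln T)^3\,T^{-(2s-1)/(2s+1)},$$
and $s$ may be taken arbitrarily large.

Next, $E_\lambda e^{-X_\tau}=e^{\tau\psi(\lambda)}$, where $\psi$ is bounded and
$$\psi'(\lambda)=-\int_0^\infty(1-e^{-x})\,x\,e^{-\lambda x^3}dx\le-c .$$
Also $\operatorname{Var}_\lambda(e^{-X_\tau})\le C\tau$. The corresponding moment estimator of $\lambda$, restricted to the parameter interval and rounded to a fine grid, thus has mean squared error at most $C\tau/(n\tau^2)=C/T$. The map $\lambda\mapsto f$ is Lipschitz into $C^2$. Theorem 2.2 with $p=2$ gives $\Delta(\mathcal P_n,\mathcal Q_n)^2\le Cn\tau^2/T=C\tau$. ∎

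## Appendix A. Background

**Fact A.1** (Standard inequalities). The total variation distance is at most $H$. Both distances decrease under kernels, and $H^2$ is subadditive over products. Moreover,
$$H^2\big(\mathrm{PP}(\mu_1),\mathrm{PP}(\mu_2)\big)\le\int(\sqrt{d\mu_1}-\sqrt{d\mu_2})^2 .$$
Gaussian shifts with unit noise and drifts $a,b$ satisfy $H^2\le\|a-b\|^2/4$. For a loss with values in $[0,1]$, the Bayes risk in $\mathcal E$ exceeds that in $\mathcal E'$ by at most $\delta(\mathcal E,\mathcal E')$.

**Fact A.2** (Sample splitting; cf. [10, 11]). Measure all errors in $H$, or all in total variation. Suppose that for each $f_0$ there are kernels from $\mathcal E_i$ to $\mathcal E_i'$, $i=1,2$, with error at most $e(f,f_0)$ at $f$. Suppose that $\mathcal E_1$ and $\mathcal E_2'$ each admit an estimator with $\sup_fE_fe(f,\hat f)^2\le\epsilon^2$, and that the kernels depend measurably on its value. Then some kernel from $\mathcal E_1\otimes\mathcal E_2$ to $\mathcal E_1'\otimes\mathcal E_2'$ has error at most $2\epsilon$.

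Indeed, estimating from the first component and transforming the second leads to $\mathcal E_1\otimes\mathcal E_2'$ with error at most $\epsilon$. Then exchange the roles of the components and use the triangle inequality.

**Fact A.3** ([2], Theorem 4, Theorem 5 in the form (3.7), and Lemma 3). Let $U$ be an independent uniform variable on $[-1/2,1/2)$. If $N$ is Poisson with mean $\lambda$, then $E(\sqrt N-\sqrt\lambda)^4\le4$. The squared Hellinger distance between the law of $2\operatorname{sgn}(N+U)\sqrt{|N+U|}$ and the normal law with mean $a$ and variance one is at most
$$C/\lambda+C(2\sqrt\lambda-a)^2 .$$
Let $S\sim\mathrm{Bin}(m,p)$, and let $F_m$ be the distribution function of $\mathrm{Bin}(m,1/2)+U$. The corresponding squared distance for $\Phi^{-1}(F_m(S+U))$ is at most
$$C\big\{(p-\tfrac12)^2+m(p-\tfrac12)^4+(\sqrt m(2p-1)-a)^2\big\}.$$
The constants are universal.

**Fact A.4** ([6], Theorems 4.1 and 18.7). Let $N$ be a Poisson process with $\sigma$-finite intensity $\mu$, and let $N^{+z}$ be $N$ with a point added at $z$. For $G\ge0$, the Mecke formula states that
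$$E\int G(z,N)\,N(dz)=\int EG(z,N^{+z})\,\mu(dz).$$
For square integrable $F(N)$, the Poincaré inequality states that
$$\operatorname{Var}F(N)\le\int E\big(F(N^{+z})-F(N)\big)^2\mu(dz).$$

**Fact A.5** ([12], Theorem 4.13, applied by size-biasing one summand). Let $\xi_1,\dots,\xi_n$ be i.i.d. nonnegative integer variables with positive mean. The total variation distance between their sum and the Poisson law with the same mean is at most
$$E\xi_1+\frac{E\xi_1(\xi_1-1)}{E\xi_1}.$$

**Fact A.6** ([11], Theorem 3). Let $s>1/2$ and $K_0>0$. Take as parameters the probability densities $u$ on $[0,1]$ with $\|u-1\|_{C^s}\le K_0$. For large integers $t$, the deficiency of $\mathrm{PP}(tu\,dx)$ with respect to $dy=2\sqrt{tu}\,dx+dW$ is at least $c\,t^{-(2s-1)/(4s+2)}$.

To obtain this form, apply the cited theorem to its ball $\mathcal H^s(R)$, with $R$ slightly larger than the norm of the constant 1. That ball lies in the present class, and its interior parameter space contains 1.
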